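\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Po}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NPC}{\mathsf{NPC}}
\newcommand{\CS}[1]{\mbox{$#1$-\textup{\textsc{cs}}}}
\newcommand{\CCS}[1]{\mbox{$#1$-\textup{\textsc{ccs}}}}
\newcommand{\GCS}{\mbox{$2$-\textup{\textsc{gcs}}}}
\newcommand{\PCS}{\textup{\textsc{promise}}~\CS{2}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\nN}{\overline{N}}

\title{The complexity of 2-community structures:\\
$\NP$-completeness and a dichotomy for $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-community structure of a graph is a partition of the vertex set into $k$ parts of size at least two such that every vertex has proportionally at least as many neighbors in its own part as in any other part. We prove that it is $\NP$-complete to decide whether a graph has a $2$-community structure. This answers a question of [Bazgan, Chleb\'ikov\'a, Dallard (IPL 2020)]. The problem stays $\NP$-complete on split graphs, a case raised in [Baghirova, Dallard, Ries, Schindl (DAM 2024)], on bipartite graphs, and on graphs with no three pairwise non-adjacent vertices. The same reductions apply when the parts must be connected and when parts of size one are allowed.

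We also give a polynomial-time algorithm for $P_4$-free graphs. This yields a complete dichotomy: on $H$-free graphs, all three versions are polynomially solvable if $H$ is an induced subgraph of $P_4$, and $\NP$-complete otherwise. Finally, for every fixed $k\ge 3$, deciding the existence of a $k$-community structure is $\NP$-complete on bipartite graphs and on chordal graphs.
\end{abstract}

\section{Introduction and results}

Let $G=(V,E)$ be a graph and let $V_1,\ldots,V_k$, $k\ge2$, be a partition of $V$ into non-empty parts. A vertex $v\in V_i$ is \emph{satisfied} if
\begin{equation}\label{eq:def}
|N(v)\cap V_i|\cdot|V_j|\ \ge\ |N(v)\cap V_j|\cdot(|V_i|-1)\qquad\text{for all } j\ne i.
\end{equation}
In words, $v$ is adjacent to at least as large a fraction of the other members of its own part as of any other part. If all vertices are satisfied, the partition is a \emph{generalized $k$-community structure}. If, in addition, every part has at least two vertices, it is a \emph{$k$-community structure}. A $k$-community structure is \emph{connected} if every part induces a connected subgraph. For example, two disjoint edges of a $4$-cycle form a connected $2$-community structure. A star has no $2$-community structure, but separating one leaf from the rest gives a generalized one.

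Community structures were introduced by Olsen~\cite{Olsen}. For $k=2$ they are also called partitions into two \emph{proportionally dense subgraphs}~\cite{BCD}. We write \CS{k} for the problem of deciding whether a given graph has a $k$-community structure, \CCS{k} for the connected version, and \GCS\ for the generalized version with two parts.

If the number of parts is not prescribed, the problem is easy: Olsen~\cite{Olsen} finds a community structure in polynomial time in every connected graph on at least four vertices that is not a star. For exactly two parts, existence is known in several special classes.

\begin{theorem}[\cite{BDRS,BCP}]\label{thm:known}
Let $G$ be a connected graph on $n\ge4$ vertices that is not a star. If $G$ is a tree or a threshold graph, or has maximum degree at most $3$ or minimum degree at least $n-3$, then $G$ has a $2$-community structure, and one can be found in polynomial time.
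\end{theorem}

Forests with a $k$-community structure are characterized in~\cite{BDRS}. Hardness is known when a side constraint is imposed, for instance that a prescribed vertex set lies in one community~\cite{Olsen}, or that the two communities have equal size~\cite{BCP}. The related \textsc{satisfactory partition} problem, which compares numbers of neighbors instead of proportions, is also $\NP$-complete~\cite{BTV}.

The unconstrained problem has remained open. One obstacle is that no-instances are hard to come by. Bazgan, Chleb\'ikov\'a and Dallard~\cite{BCD} constructed an infinite family of connected graphs, other than stars, that have no $2$-community structure, and asked for the complexity of \CS{2} and \CCS{2}. Baghirova, Dallard, Ries and Schindl~\cite{BDRS} found a further family. They asked whether their positive results on (generalized) $2$-community structures extend to split graphs and to chordal graphs.

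\paragraph{Our contributions}
We answer these questions. A graph is \emph{split} if its vertex set is the union of a clique and an independent set, and it is \emph{$3P_1$-free} if it has no three pairwise non-adjacent vertices.

\begin{theorem}\label{thm:hard}
\CS{2}, \CCS{2} and \GCS\ are $\NP$-complete on connected split graphs, on connected bipartite graphs, and on connected $3P_1$-free graphs.
\end{theorem}

The hardness carries over to any fixed number of communities.

\begin{theorem}\label{thm:k}
For every fixed $k\ge2$, \CS{k} and \CCS{k} are $\NP$-complete on connected bipartite graphs and on connected chordal graphs.
\end{theorem}

On the positive side, the three problems with two parts are tractable on $P_4$-free graphs, a class that contains the threshold graphs. With Theorem~\ref{thm:hard}, this classifies all classes defined by one forbidden induced subgraph.

\begin{theorem}\label{thm:dichotomy}
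Let $H$ be a graph. If $H$ is an induced subgraph of $P_4$, then \CS{2}, \CCS{2} and \GCS\ can be solved in $O(n^4)$ time on $n$-vertex $H$-free graphs. Otherwise, all three problems are $\NP$-complete on $H$-free graphs.
\end{theorem}

Table~\ref{tab:status} gives an overview for two communities.

\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
class & \CS{2} & class & \CS{2}\\
\midrule
trees & $\Po$~\cite{BCP} & bipartite & $\NPC$ $(\star)$\\
threshold, connected & $\Po$~\cite{BDRS} & split, chordal & $\NPC$ $(\star)$\\
$P_4$-free & $\Po$ $(\star)$ & $H$-free, $H$ not induced in $P_4$ & $\NPC$ $(\star)$\\
\bottomrule
\end{tabular}
\caption{Polynomial ($\Po$) and $\NP$-complete ($\NPC$) cases of \CS{2}. Entries with $(\star)$ are proved here and also hold for \CCS{2} and \GCS.}
\label{tab:status}
\end{table}

Section~\ref{sec:pre} rewrites condition~\eqref{eq:def} in terms of signs and averages. Theorems~\ref{thm:hard} and~\ref{thm:k} are proved in Section~\ref{sec:hard}, and Theorem~\ref{thm:dichotomy} in Section~\ref{sec:poly}. We close with open questions in Section~\ref{sec:con}.

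\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. For a vertex $v$ of a graph $G=(V,E)$, let $d(v)=|N(v)|$, $N[v]=N(v)\cup\{v\}$ and $\nN(v)=V\setminus N[v]$. The vertex $v$ is \emph{universal} if $\nN(v)=\emptyset$. Two vertices $u,v$ are \emph{twins} if $N[u]=N[v]$. A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$. The path and the cycle on $r$ vertices are $P_r$ and $C_r$, and $rH$ is the disjoint union of $r$ copies of $H$. Split graphs are chordal, that is, they have no induced cycle of length at least four.

We identify a partition $(X,Y)$ of $V$ into two non-empty parts with the non-constant \emph{signing} $s\colon V\to\{+1,-1\}$ that is positive exactly on $X$. For $S\subseteq V$ put
\[
s(S)=\sum_{v\in S}s(v),\qquad\text{and}\qquad \avg(S)=\frac{s(S)}{|S|}\ \text{ if } S\neq\emptyset.
\]
For a vertex $v$, let $\mu_v=\avg(V\setminus\{v\})$. Replacing $s$ by $-s$ does not change which vertices are satisfied.

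The next two lemmas are elementary. Reformulations and arguments of this kind appear in~\cite{BDRS,BCD,BCP}; we include proofs for completeness.

\begin{lemma}\label{lem:avg}
Let $G$ have no isolated and no universal vertex, and let $s$ be a non-constant signing. For every vertex $v$, the following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $v$ is satisfied;
\item[\textup{(b)}] $s(v)\bigl(\avg(N(v))-\mu_v\bigr)\ge0$;
\item[\textup{(c)}] $s(v)\bigl(\avg(\nN(v))-\mu_v\bigr)\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let the part of $v$ contain $p$ vertices other than $v$, of which $a$ are neighbors of $v$. Let the other part contain $p'$ vertices, of which $a'$ are neighbors of $v$. Then (a) says $ap'\ge a'p$. The expression in (b) equals
\[
\frac{a-a'}{a+a'}-\frac{p-p'}{p+p'}=\frac{2(ap'-a'p)}{(a+a')(p+p')}.
\]
The expression in (c) is obtained by replacing $a,a'$ with $p-a,\,p'-a'$. This changes the numerator to $-2(ap'-a'p)$ and keeps the denominator positive.
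\end{proof}

\begin{lemma}\label{lem:basic}
Let $G$ have no isolated and no universal vertex. In every generalized $2$-community structure of $G$,
\begin{itemize}
\item[\textup{(i)}] both parts have at least two vertices;
\item[\textup{(ii)}] every vertex has a neighbor in its own part and a non-neighbor in the other part;
\item[\textup{(iii)}] twins lie in the same part.
\end{itemize}
\end{lemma}
\begin{proof}
We use $a,a',p,p'$ as in the previous proof.

(i): Suppose that one part is $\{u\}$. A neighbor of $u$ has $a'=p'=1$. It is satisfied, so $a\ge p$, and hence it is universal, a contradiction.

(ii): By (i), every vertex has $p\ge1$. If $a=0$, then $a'\ge1$ and $ap'<a'p$. If $a'=p'$, then $a<p$ and again $ap'<a'p$.

(iii): Suppose that $u,v$ are twins with $s(u)=+1$ and $s(v)=-1$. Then $\nN(u)=\nN(v)$ and $\mu_u<\mu_v$. But Lemma~\ref{lem:avg}~(c) gives $\mu_v\le\avg(\nN(v))=\avg(\nN(u))\le\mu_u$.
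\end{proof}

We reduce from two classical $\NP$-complete problems on unweighted graphs~\cite{GJS,Karp}. Given a graph $\Gamma$ and an integer $b$, \textsc{vertex cover} asks for a set of at most $b$ vertices meeting all edges, and \textsc{max cut} asks for a bipartition of the vertex set with at least $b$ edges between the two sides.

\section{Hardness results: Proofs of Theorems~\ref{thm:hard} and~\ref{thm:k}}\label{sec:hard}

All our problems clearly belong to $\NP$. We treat the three versions with two parts together, by means of the following promise problem. (Le and Le~\cite{LeLe} use promise problems in the same way for three variants of \textsc{matching cut}.)

\medskip\noindent
\fbox{\begin{minipage}{.96\textwidth}
\PCS\\[.7ex]
\begin{tabular}{@{}l p{.8\textwidth}@{}}
\emph{Instance:} & A connected graph $G$ in which every generalized $2$-community structure, if there is any, is a connected $2$-community structure.\\
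\emph{Question:} & Does $G$ have a $2$-community structure?
\end{tabular}
\end{minipage}}

\medskip\noindent
On such instances \CS{2}, \CCS{2} and \GCS\ have the same answer. Hence Theorem~\ref{thm:hard} follows from the next statement.

\begin{theorem}\label{thm:promise}
\PCS\ is $\NP$-hard on split graphs, on bipartite graphs, and on $3P_1$-free graphs.
\end{theorem}

Here is the idea. Suppose that the two parts have almost the same size, so that every $\mu_v$ is close to $0$. By Lemma~\ref{lem:avg}, a vertex with few neighbors must agree with the majority of its neighbors, and a vertex with few non-neighbors must disagree with the majority of its non-neighbors. We combine these rules into a negative feedback loop. The loop has no consistent state unless it receives a strong enough signal from outside, and such a signal is available only for yes-instances. A large frame around the construction forces the two parts to have almost the same size.

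\subsection{An auxiliary problem on networks}

A \emph{network} is a bipartite graph $B$ whose sides are a non-empty set $C$ of \emph{controls} and a set $F$ of \emph{followers}, such that every follower has odd degree and every control has a non-neighbor in $F$. Given a map $\sigma\colon C\cup F\to\{+1,-1\}$, extended additively to sets, the \emph{input} of a vertex is
\[
\inp(f)=\sigma(N_B(f))\quad\text{for } f\in F,\qquad
\inp(c)=-\sigma(F\setminus N_B(c))\quad\text{for } c\in C.
\]
The map $\sigma$ is \emph{stable} if $\sigma(x)\inp(x)\ge0$ for all $x\in C\cup F$, and \emph{strictly stable} if all these inequalities are strict. Note that $-\sigma$ is stable whenever $\sigma$ is.

Let $(\Gamma,b)$ be an instance of \textsc{vertex cover} with $m$ edges and $0\le b\le|V(\Gamma)|$. The answer does not change if we add an isolated vertex, or if we add a disjoint triangle and increase $b$ by $2$. These operations change $|V(\Gamma)|-2b$ by $+1$ and $-1$, respectively. So we may assume that $m\ge2$ and $|V(\Gamma)|=2b+1$.

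Put $\ell=m-1$ and $U=V(\Gamma)\cup\{o\}$, where $o$ is a new vertex. Thus $|U|=2b+2$. The network $B(\Gamma,b)$ has the controls $C=U\cup\{z_1,z_1',z_2,z_3\}$ and the following followers:
\begin{itemize}
\item for each $u\in U$, a set of $m+1$ \emph{leaves} with neighborhood $\{u\}$;
\item for each edge $e=uv$ of $\Gamma$, a vertex $f_e$ with neighborhood $\{u,v,o\}$;
\item a set $D_1$ of $3\ell$ vertices with neighborhood $U\cup\{z_1,z_1',z_3\}$;
\item a set $D_2$ of $\ell$ vertices with neighborhood $U\cup\{z_2\}$;
\item a set $D_3$ of $2\ell$ vertices with neighborhood $U\cup\{z_3\}$.
\end{itemize}
All followers have odd degree, and every control is non-adjacent to some leaf. So this is a network.

\begin{lemma}\label{lem:network}
If $\Gamma$ has a vertex cover of size at most $b$, then $B(\Gamma,b)$ has a strictly stable map. If $B(\Gamma,b)$ has a stable map, then $\Gamma$ has a vertex cover of size at most $b$.
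\end{lemma}
\begin{proof}
Consider any map $\sigma$ in which every leaf has the sign of its neighbor; every stable map has this property. Put $T=\sum_{e}\sigma(f_e)$. For $u\in U$ we have
\begin{equation}\label{eq:inu}
\inp(u)=-(m+1)\bigl(\sigma(U)-\sigma(u)\bigr)+r_u\qquad\text{with } |r_u|\le m,
\end{equation}
where $r_u$ accounts for the vertices $f_e$ not adjacent to $u$. If, moreover, $\sigma(U)=0$, then the signs of all leaves sum to $0$, and
\begin{equation}\label{eq:inz}
\begin{aligned}
\inp(z_1)=\inp(z_1')&=-T-\sigma(D_2)-\sigma(D_3), &\quad \inp(f)&=\sigma(\{z_1,z_1',z_3\}) &&(f\in D_1),\\
\inp(z_2)&=-T-\sigma(D_1)-\sigma(D_3), & \inp(f)&=\sigma(z_2) &&(f\in D_2),\\
\inp(z_3)&=-T-\sigma(D_2), & \inp(f)&=\sigma(z_3) &&(f\in D_3).
\end{aligned}
\end{equation}

Suppose first that $\Gamma$ has a vertex cover of size at most $b$, and enlarge it to a vertex cover $S$ of size exactly $b$. Give the sign $+1$ to $S\cup\{o,z_2\}$, to the leaves of the vertices in $S\cup\{o\}$, to all $f_e$ and to $D_2$. Give the sign $-1$ to all other vertices. Then $\sigma(U)=0$ and $T=m=\ell+1$. By~\eqref{eq:inu}, $\sigma(u)\inp(u)\ge1$ for $u\in U$. Each $f_e$ has at least two positive neighbors. By~\eqref{eq:inz}, the vertices in $D_1,D_2,D_3$ have the inputs $-3,+1,-1$, respectively, and
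\[
\inp(z_1)=\inp(z_1')=-1,\qquad \inp(z_2)=4\ell-1,\qquad \inp(z_3)=-2\ell-1.
\]
Thus $\sigma$ is strictly stable.

Conversely, let $\sigma$ be stable. If $\sigma(U)\ne0$, then $|\sigma(U)|\ge2$ because $|U|$ is even. A vertex $u\in U$ with the sign of $\sigma(U)$ then has $\sigma(u)\inp(u)\le-1$ by~\eqref{eq:inu}. Hence $\sigma(U)=0$, and~\eqref{eq:inz} applies.

Assume that $|T|<\ell$, and let $\varepsilon=\sigma(z_2)$. Then $\sigma(D_2)=\ell\varepsilon$, and we obtain in turn:
\begin{itemize}
\item $\inp(z_3)=-T-\ell\varepsilon$, so $\sigma(z_3)=-\varepsilon$ and $\sigma(D_3)=-2\ell\varepsilon$;
\item $\inp(z_1)=\inp(z_1')=-T+\ell\varepsilon$, so $\sigma(z_1)=\sigma(z_1')=\varepsilon$ and $\sigma(D_1)=3\ell\varepsilon$;
\item $\inp(z_2)=-T-\ell\varepsilon$, so $\sigma(z_2)=-\varepsilon$.
\end{itemize}
This is a contradiction. Therefore $|T|\ge m-1$, and since $T\equiv m\pmod 2$, we have $|T|=m$. After negating $\sigma$ if necessary, every $f_e$ is positive.

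Let $S$ be the set of the $b+1$ positive vertices of $U$. For every edge $uv$ of $\Gamma$, at least two of $u,v,o$ lie in $S$. If $o\in S$, then $S\setminus\{o\}$ is a vertex cover of size $b$. If $o\notin S$, then $S$ contains both ends of every edge, and deleting any one vertex from $S$ leaves a vertex cover of size $b$.
\end{proof}

\subsection{Split graphs and bipartite graphs}

Let $B$ be a network with controls $C$ and followers $F$. We build a graph $G$ from the following pairwise disjoint vertex sets:
\begin{itemize}
\item the set $C$ and two sets $A_1,A_2$ with $|A_1|=3|C|$ and $|A_2|=3|C|+1$; we write $K=C\cup A_1\cup A_2$;
\item a set $F^*$ consisting of $|K|$ copies of each follower; we write $t=|K|+|F^*|$;
\item two sets $L_1,L_2$ of size $R=t^3$ each.
\end{itemize}
Each copy of a follower $f$ has the neighborhood $N_B(f)$, and each vertex of $L_i$ has the neighborhood $C\cup A_i$. Thus $F^*\cup L_1\cup L_2$ is an independent set. The edges inside $K$ are \emph{arbitrary}. If we make $K$ a clique, then $G$ is split; if we make $K$ independent, then $G$ is bipartite. The analysis is the same in both cases.

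The graph $G$ is connected and has $2R+t$ vertices. It has no universal vertex, because a vertex of $A_i$ misses $L_{3-i}$ and a control misses the copies of some follower. Note that $t\ge2|K|\ge16$. The vertices of $L_1$ and $L_2$ have the degrees $d_1=4|C|$ and $d_2=4|C|+1$, respectively. These two numbers are coprime and at most $t/2$.

Put $\delta=t/R=1/t^2$. For a signing $s$ of $G$, write
\[
\lambda_i=\avg(L_i),\qquad \lambda=\frac{\lambda_1+\lambda_2}{2},\qquad \alpha_i=\avg(C\cup A_i).
\]
For every vertex $v$ we have $s(V\setminus\{v\})=2R\lambda+r$ with $|r|\le t+1$. Hence
\begin{equation}\label{eq:mu}
|\mu_v-\lambda|=\frac{|r-(t-1)\lambda|}{2R+t-1}\le\frac{2t}{2R+t-1}<\delta.
\end{equation}
The neighborhood of a vertex $a\in A_i$ consists of $L_i$ and at most $t/2$ further vertices. Hence
\begin{equation}\label{eq:A}
|\avg(N(a))-\lambda_i|\le\delta\qquad\text{for } a\in A_i.
\end{equation}
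Finally, since $|A_i|\ge3|C|$,
\begin{equation}\label{eq:alpha}
\text{if all vertices of $A_i$ have the sign $\varepsilon$, then } \varepsilon\alpha_i\ge\tfrac12.
\end{equation}

Call $s$ \emph{normal} if it is $+1$ on $A_1\cup L_1$ and $-1$ on $A_2\cup L_2$. The key step is that the frame leaves no other choice.

\begin{lemma}\label{lem:frame}
If $s$ is a generalized $2$-community structure of $G$, then $s$ or $-s$ is normal.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:avg}~(b) and~\eqref{eq:mu}, for $i=1,2$,
\begin{equation}\label{eq:L}
\begin{aligned}
&\alpha_i>\lambda-\delta\quad\text{if $L_i$ contains a positive vertex,}\\
&\alpha_i<\lambda+\delta\quad\text{if $L_i$ contains a negative vertex.}
\end{aligned}
\end{equation}

We first show that $|\lambda_1-\lambda_2|>4\delta$. Suppose not, so that $|\lambda_i-\lambda|\le2\delta$ for $i=1,2$. Negating $s$ if necessary, assume that $\lambda\le0$. Then $\lambda_i\le2\delta<1$, so both $L_1$ and $L_2$ contain a negative vertex, and $\alpha_1,\alpha_2<\lambda+\delta$.

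By Lemma~\ref{lem:basic}~(ii), some edge has two positive ends. Every edge meets $K$, so there is an index $j$ such that $C\cup A_j$ contains a positive vertex. Therefore
\begin{equation}\label{eq:between}
-1+\frac4t\ \le\ -1+\frac{2}{d_j}\ \le\ \alpha_j\ <\ \lambda+\delta\ <\ 1.
\end{equation}
It follows that $\lambda_i>-1+4/t-3\delta>-1$ for $i=1,2$. So both $L_1$ and $L_2$ also contain a positive vertex, and~\eqref{eq:L} gives $|\alpha_1-\alpha_2|<2\delta$.

Let $p_i$ be the number of positive vertices in $C\cup A_i$. Then $\alpha_i=2p_i/d_i-1$, so $\alpha_1-\alpha_2$ is an integer multiple of $2/(d_1d_2)\ge8\delta$. Thus $\alpha_1=\alpha_2$, that is, $p_1d_2=p_2d_1$. As $d_1$ and $d_2$ are coprime, $p_1\in\{0,d_1\}$. Hence $\alpha_1=\alpha_2=\pm1$, contradicting~\eqref{eq:between}.

So $|\lambda_1-\lambda_2|>4\delta$. Negating $s$ if necessary, we now assume that $\lambda_1>\lambda+2\delta$ and $\lambda_2<\lambda-2\delta$. By~\eqref{eq:mu} and~\eqref{eq:A}, every $a\in A_1$ has $\avg(N(a))>\mu_a$ and is therefore positive. In the same way, every vertex of $A_2$ is negative. By~\eqref{eq:alpha}, $\alpha_1\ge1/2$ and $\alpha_2\le-1/2$.

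If $\lambda\le0$, then~\eqref{eq:L} shows that $L_1$ has no negative vertex. So $\lambda_1=1$, and $\lambda\le0$ forces $\lambda_2=-1$. If $\lambda\ge0$, then~\eqref{eq:L} gives $\lambda_2=-1$, and $\lambda\ge0$ forces $\lambda_1=1$. In both cases $s$ is normal.
\end{proof}

\begin{lemma}\label{lem:embed}
\begin{itemize}
\item[\textup{(i)}] If $B$ has a strictly stable map, then $G$ has a generalized $2$-community structure.
\item[\textup{(ii)}] If $G$ has a generalized $2$-community structure, then $B$ has a stable map.
\item[\textup{(iii)}] Every generalized $2$-community structure of $G$ is a connected $2$-community structure.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s$ be any normal signing. Then $\lambda=0$, so $|\mu_v|<\delta$ for all $v$. By~\eqref{eq:A}, \eqref{eq:alpha} and Lemma~\ref{lem:avg}~(b), all vertices of $A_1\cup A_2\cup L_1\cup L_2$ are satisfied.

If $S\subseteq K\cup F^*$ and $s(S)\ne0$, then $|\avg(S)|\ge1/t>\delta$. Thus $\avg(S)-\mu_v$ has the sign of $s(S)$ for every $v$. We apply this twice.

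First, let $f^*$ be a copy of a follower $f$. Its neighborhood $N_B(f)\subseteq K$ has odd size, so $s(N_B(f))\ne0$. By Lemma~\ref{lem:avg}~(b),
\begin{equation}\label{eq:f}
f^*\text{ is satisfied}\iff s(f^*)\,s(N_B(f))>0.
\end{equation}

Second, suppose that, for each follower, all its copies have the same sign. Then $s$ defines a map $\sigma$ on $C\cup F$. For $c\in C$, the set $\nN(c)$ consists of the copies of the followers in $F\setminus N_B(c)$ and of fewer than $|K|$ vertices of $K$. So $s(\nN(c))=-|K|\inp(c)+r$ with $|r|<|K|$. By Lemma~\ref{lem:avg}~(c),
\begin{equation}\label{eq:c}
\text{if } \inp(c)\ne0,\text{ then:}\qquad c\text{ is satisfied}\iff\sigma(c)\inp(c)>0.
\end{equation}

(i): Given a strictly stable $\sigma$, let $s$ be the normal signing that agrees with $\sigma$ on $C$ and gives every copy of a follower $f$ the sign $\sigma(f)$. By~\eqref{eq:f} and~\eqref{eq:c}, all vertices are satisfied.

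(ii): By Lemma~\ref{lem:frame}, we may take the given structure $s$ to be normal. By~\eqref{eq:f}, all copies of a follower have the same sign. The resulting map $\sigma$ is stable by~\eqref{eq:f} and~\eqref{eq:c}.

(iii): Again let $s$ be normal. One part contains $A_1\cup L_1$ and the other contains $A_2\cup L_2$, and both these sets induce connected subgraphs. Every control is adjacent to all of $L_1\cup L_2$. By Lemma~\ref{lem:basic}~(ii), every vertex of $F^*$ is adjacent to a control in its own part. So both parts are connected and have at least two vertices.
\end{proof}

For $B=B(\Gamma,b)$, the graph $G$ can be built in polynomial time. By Lemmas~\ref{lem:network} and~\ref{lem:embed}, it is an instance of \PCS, and it is a yes-instance if and only if $\Gamma$ has a vertex cover of size at most $b$. This proves Theorem~\ref{thm:promise} for split graphs and for bipartite graphs.

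\subsection{$3P_1$-free graphs}

The previous construction has large independent sets, so this class needs a different feedback loop. It is convenient to describe the complement. Let $J$ be a triangle-free graph whose \emph{nodes} $a$ have positive integer weights $w(a)$. Let $G(J)$ be obtained by replacing each node $a$ with a clique of $w(a)$ vertices, the \emph{class} of $a$, and by joining two distinct classes completely if their nodes are \emph{not} adjacent in $J$. There are no other edges. Three pairwise non-adjacent vertices of $G(J)$ would give a triangle in $J$, so $G(J)$ is $3P_1$-free.

Let $(\Gamma,b)$ be an instance of \textsc{max cut} with $m$ edges and $1\le b\le m$, and put $h=2b+23$. Our graph $J$ has three groups of nodes.
\begin{itemize}
\item \emph{The encoding of $\Gamma$.} Let $o$ be a new symbol. For each $u\in V(\Gamma)\cup\{o\}$ there are two adjacent nodes $u,\bar u$, each of weight $2m+1$. For each edge $e=uv$ of $\Gamma$ there are two nodes $e,\bar e$ of weight $1$. The node $e$ is adjacent to $u,v,o$, and the node $\bar e$ is adjacent to $\bar u,\bar v,o$.
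\item \emph{The chain.} This is a path $p_0p_1\cdots p_9$ with $w(p_{2j})=5-j$ and $w(p_{2j+1})=h-j$ for $0\le j\le4$.
\item \emph{The frame.} Let $t$ be the total weight of the first two groups, and let $R=t^3$. There are nodes $x_1,x_2,q_1,q_2$ of weight $R$ and nodes $y_1,y_2$ of weight $2R$. We add the edges of the $5$-cycle $p_0x_1y_1y_2x_2p_0$ and the edge $q_1q_2$.
\end{itemize}
In the first group, the nodes $e,\bar e$ have independent neighborhoods and the remaining nodes induce a matching. The rest of $J$ is an edge together with a $5$-cycle that has a pendant path. So $J$ is triangle-free.

Let $G=G(J)$. This graph has $n=8R+t$ vertices, where $t\ge h\ge25$, and can be built in polynomial time. It is connected, because the classes of $q_1$ and $q_2$ are joined to all classes except each other. It has no universal vertex, because $J$ has no isolated node.

Vertices in one class are twins. By Lemma~\ref{lem:basic}~(iii), we need only consider signings $s$ that are constant on each class, and we regard them as signings of the nodes. Put
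\[
M=\sum_a w(a)s(a),\qquad \varphi(a)=\sum_{a'\in N_J(a)}w(a')s(a'),\qquad \omega(a)=\sum_{a'\in N_J(a)}w(a').
\]
We call a node satisfied if the vertices of its class are. By Lemma~\ref{lem:avg}~(c), a node $a$ is satisfied if and only if
\begin{equation}\label{eq:node}
s(a)\left(\frac{\varphi(a)}{\omega(a)}-\mu_a\right)\le0,\qquad\text{where }\ \mu_a=\frac{M-s(a)}{n-1}.
\end{equation}

\begin{lemma}\label{lem:frame2}
Let $s$ be a non-constant signing of the nodes. All six frame nodes are satisfied if and only if
\begin{equation}\label{eq:frame}
s(q_1)=-s(q_2),\qquad s(x_1)=-s(y_1)=s(y_2)=-s(x_2).
\end{equation}
In this case the frame contributes $0$ to $M$, and $|\mu_a|<1/t$ for every node $a$.
\end{lemma}
\begin{proof}
The node $x_i$ has the two neighbors $y_i$ and $p_0$, so for every signing
\begin{equation}\label{eq:x}
s(y_i)\,\frac{\varphi(x_i)}{\omega(x_i)}\ \ge\ \frac{2R-5}{2R+5}\ >\ \frac45.
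\end{equation}

Suppose that the frame nodes are satisfied. If $s(q_1)=s(q_2)$, then the left-hand side of~\eqref{eq:node} for $q_1$ is $1-s(q_1)\mu_{q_1}$, which is positive as $s$ is non-constant. So $s(q_1)=-s(q_2)$. Hence $|M|\le6R+t$ and $|\mu_a|\le(6R+t+1)/(8R+t-1)<4/5$ for all $a$. Now~\eqref{eq:node} and~\eqref{eq:x} give $s(x_i)=-s(y_i)$ for $i=1,2$. Assume that $s(y_1)=s(y_2)$, say both are $+1$. Then $M\le2R+t$, and
\[
\mu_{y_1}\le\frac{2R+t-1}{8R+t-1}<\frac13=\frac{\varphi(y_1)}{\omega(y_1)}.
\]
Thus $y_1$ is not satisfied, a contradiction. This proves~\eqref{eq:frame}.

Conversely, assume~\eqref{eq:frame}. Then the frame contributes $0$ to $M$, so $|M|\le t$ and $|\mu_a|\le(t+1)/(8R)<1/t$. Each of $q_1,q_2,y_1,y_2$ has only neighbors of the opposite sign in $J$ and is therefore satisfied. The nodes $x_1,x_2$ are satisfied by~\eqref{eq:x}.
\end{proof}

\begin{lemma}\label{lem:3P1}
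The graph $G$ has a generalized $2$-community structure if and only if $\Gamma$ has a cut with at least $b$ edges. Every such structure is a connected $2$-community structure.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame2}, it suffices to consider signings of the nodes that obey~\eqref{eq:frame}. Let $s$ be one of them, and let $\cut(s)$ be the number of edges $uv$ of $\Gamma$ with $s(u)\ne s(v)$.

Let $a\ne p_0$ be a node outside the frame. Then $\omega(a)\le t$. If $\varphi(a)\ne0$, then $|\varphi(a)|/\omega(a)\ge1/t>|\mu_a|$, so by~\eqref{eq:node} the node $a$ is satisfied if and only if $s(a)\varphi(a)<0$. This has three consequences.
\begin{itemize}
\item[(C1)] For $u\in V(\Gamma)\cup\{o\}$, each of the nodes $u,\bar u$ has the other as a neighbor of weight $2m+1$, and its remaining neighbors have total weight at most $2m$. So these two nodes are satisfied if and only if $s(\bar u)=-s(u)$.
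\item[(C2)] Each of the nodes $e,\bar e$ has three neighbors of equal weight. It is satisfied if and only if its sign is opposite to that of the majority of them.
\item[(C3)] For $1\le i\le9$, $\varphi(p_i)$ has the sign $s(p_{i-1})$, because $w(p_{i-1})>w(p_{i+1})$ for $i\le8$ and $p_8$ is the only neighbor of $p_9$. So $p_i$ is satisfied if and only if $s(p_i)=-s(p_{i-1})$.
\end{itemize}
Thus any choice of signs on $V(\Gamma)\cup\{o,p_0\}$ extends to a signing that obeys~\eqref{eq:frame} and satisfies all nodes except possibly $p_0$. It remains to decide when $p_0$ is satisfied in such a signing.

Let $e=uv$ be an edge of $\Gamma$. By (C1) and (C2), if $s(u)\ne s(v)$ then $s(e)=s(\bar e)=-s(o)$, and otherwise $s(e)=-s(\bar e)$. So the encoding of $\Gamma$ contributes $-2s(o)\cut(s)$ to $M$. By (C3), the chain contributes $s(p_0)\bigl(15-(5h-10)\bigr)$. Therefore
\[
M=(25-5h)\,s(p_0)-2s(o)\cut(s).
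\]
Since $s(x_1)=-s(x_2)$, we have $\varphi(p_0)=-h\,s(p_0)$, and $\omega(p_0)=2R+h$. Let $\rho=(n-1)/(2R+h)$. Multiplying~\eqref{eq:node} by $n-1$, we see that $p_0$ is satisfied if and only if
\[
0\ \ge\ -\rho h-s(p_0)M+1\ =\ \bigl(2b-1+2s(p_0)s(o)\cut(s)\bigr)+(4-\rho)h.
\]
Here we used $h-24=2b-1$. The first summand on the right is an odd integer. For the second,
\[
|4-\rho|\,h=\frac{|4h-t+1|}{2R+h}\,h\le\frac{4t\cdot t}{2R}=\frac2t<1.
\]
Hence $p_0$ is satisfied if and only if the first summand is negative, that is, if and only if $s(p_0)=-s(o)$ and $\cut(s)\ge b$. This proves the first statement.

For the second, note that the classes of $q_1$ and $q_2$ lie in different parts. A vertex in one of these classes is adjacent to all other vertices of its part. So both parts are connected and have at least two vertices.
\end{proof}

Lemma~\ref{lem:3P1} settles the last case of Theorem~\ref{thm:promise}, and with it Theorem~\ref{thm:hard}.

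\paragraph{Remark}
Applied to no-instances, the reductions give infinitely many connected split graphs, connected bipartite graphs and connected $3P_1$-free graphs that do not even have a generalized $2$-community structure. So, independently of any complexity assumption, the existence statements of Theorem~\ref{thm:known} for threshold graphs and trees do not extend to split graphs and bipartite graphs.

\subsection{More than two communities}

Let $G=(V,E)$ be a connected graph on $n\ge2$ vertices and fix $v\in V$. Let $G^+$ be obtained from $G$ by adding a new star with center $c$ and $n^2$ leaves, and the edge $cv$.

\begin{lemma}\label{lem:star}
Let $k\ge2$. Then $G^+$ has a (connected) $(k+1)$-community structure if and only if $G$ has a (connected) $k$-community structure.
\end{lemma}
\begin{proof}
In a community structure of a connected graph, all parts have at least two vertices, so by~\eqref{eq:def} every vertex has a neighbor in its own part.

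Given a $k$-community structure of $G$, add the vertex set $S$ of the new star as one more part. The vertices of $S$ are adjacent to no other part, except for $c$, which is adjacent to all other vertices of $S$. So they are satisfied. The only vertex of $G$ with a neighbor in $S$ is $v$. It has one neighbor in $S$, which has $n^2+1$ vertices, and at least one neighbor in its own part, which has at most $n$ vertices. So $v$ stays satisfied. The new part is connected.

Conversely, take a $(k+1)$-community structure of $G^+$ and let $W$ be the part containing $c$. Then $W$ contains all $n^2$ leaves of the new star. Suppose that some $u\in W\cap V$ has a neighbor in another part $W'$. As $W'\subseteq V\setminus\{u\}$ and $u$ has degree at most $n$ in $G^+$,
\[
|N(u)\cap W|\cdot|W'|\le n(n-1)<n^2\le|N(u)\cap W'|\cdot(|W|-1),
\]
contradicting~\eqref{eq:def}. So no edge of $G$ leaves $W\cap V$. Since $G$ is connected and $V\not\subseteq W$, we get $W\cap V=\emptyset$. The other $k$ parts form a $k$-community structure of $G$, which is connected if the given one is.
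\end{proof}

The graph $G^+$ is connected, and it is bipartite or chordal whenever $G$ is. For fixed $k$, applying Lemma~\ref{lem:star} $k-2$ times takes polynomial time. Starting from the bipartite and the split instances of Theorem~\ref{thm:hard}, we obtain Theorem~\ref{thm:k}.

\section{Polynomial results: Proof of Theorem~\ref{thm:dichotomy}}\label{sec:poly}

\subsection{$P_4$-free graphs}

Once the sizes of the two parts are fixed, \eqref{eq:def} becomes a degree constraint at each vertex. Such constraints can be handled by standard dynamic programming; compare the algorithms of Gerber and Kobler~\cite{GK} for graphs of bounded clique-width.

Every $P_4$-free graph $G=(V,E)$ has a binary \emph{cotree}, which can be computed in linear time~\cite{CPS}. This is a rooted binary tree with leaf set $V$ in which each inner node is a \emph{union node} or a \emph{join node}. Two vertices are adjacent exactly when their lowest common ancestor is a join node. Let $V_\tau$ be the set of leaves below a node $\tau$.

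\begin{lemma}\label{lem:cograph}
\CS{2}, \CCS{2} and \GCS\ can be solved in $O(n^4)$ time on $n$-vertex $P_4$-free graphs.
\end{lemma}
\begin{proof}
Fix $x\in\{1,\ldots,n-1\}$; we look for a partition $(X,Y)$ with $|X|=x$. By~\eqref{eq:def}, a vertex $v$ with exactly $i$ neighbors in $X$ is satisfied if and only if
\begin{equation}\label{eq:dp}
v\in X\text{ and } i(n-1)\ge d(v)(x-1),\qquad\text{or}\qquad v\notin X\text{ and } i(n-1)\le d(v)\,x.
\end{equation}
Let $\tau$ be a node and let $0\le j\le n-|V_\tau|$. Call a set $S\subseteq V_\tau$ \emph{$j$-good at $\tau$} if every $v\in V_\tau$ obeys~\eqref{eq:dp} with $S$ in place of $X$ and with $i=|N(v)\cap S|+j$. Here $x$ and the degrees in $G$ are kept fixed, and $j$ stands for the number of neighbors in $X\setminus V_\tau$, which is the same for all vertices of $V_\tau$. The \emph{type} of $S$ records $|S|$, whether $S$ induces a connected subgraph, and whether $V_\tau\setminus S$ does. We count the empty set as connected.

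We compute, bottom-up and for all $\tau$ and $j$, the types of the $j$-good sets at $\tau$. At a leaf this is immediate. Let $\tau$ have children $\tau_1,\tau_2$, and write $S_1=S\cap V_{\tau_1}$ and $S_2=S\cap V_{\tau_2}$.
\begin{itemize}
\item If $\tau$ is a union node, then $S$ is $j$-good if and only if $S_1$ and $S_2$ are $j$-good at $\tau_1$ and $\tau_2$, respectively.
\item If $\tau$ is a join node, then $S$ is $j$-good if and only if $S_1$ is $(j+|S_2|)$-good at $\tau_1$ and $S_2$ is $(j+|S_1|)$-good at $\tau_2$.
\end{itemize}
The type of $S$ is determined by the types of $S_1$ and $S_2$. Indeed, if both are non-empty, then $S$ is connected exactly when $\tau$ is a join node, and otherwise $S$ equals one of them. The same applies to the complements.

The node $\tau$ takes $O(n\,|V_{\tau_1}|\,|V_{\tau_2}|)$ time, and the products $|V_{\tau_1}|\,|V_{\tau_2}|$ sum to $\binom n2$ over all inner nodes. So each value of $x$ takes $O(n^3)$ time. The generalized $2$-community structures with $|X|=x$ are exactly the $0$-good sets of size $x$ at the root. For \CS{2} we restrict to $2\le x\le n-2$, and for \CCS{2} we also require both connectivity entries of the type to be true.
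\end{proof}

\subsection{The dichotomy}

If $H$ is an induced subgraph of $P_4$, then every $H$-free graph is $P_4$-free, and Lemma~\ref{lem:cograph} applies.

Now suppose that $H$ is not an induced subgraph of $P_4$. We claim that $H$ contains one of
\[
3P_1,\quad C_3,\quad 2P_2,\quad C_4,\quad C_5
\]
as an induced subgraph. Assume not. Longer induced cycles contain $3P_1$, so $H$ is a forest. Being bipartite and $3P_1$-free, $H$ has at most four vertices. Every forest on at most three vertices other than $3P_1$ is an induced subgraph of $P_4$. The only $3P_1$-free forests on four vertices are $2P_2$ and $P_4$. Each case gives a contradiction, and the claim follows.

If $H$ contains $3P_1$, then all $3P_1$-free graphs are $H$-free. If $H$ contains $C_3$, then all bipartite graphs are $H$-free. If $H$ contains $2P_2$, $C_4$ or $C_5$, then all split graphs are $H$-free. In every case, Theorem~\ref{thm:hard} shows that the three problems are $\NP$-complete on $H$-free graphs. This completes the proof of Theorem~\ref{thm:dichotomy}.

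\section{Conclusions}\label{sec:con}

Deciding whether a graph has a $2$-community structure is $\NP$-complete, with or without the connectivity requirement and with or without parts of size one. This answers the question of~\cite{BCD}. The hardness on split graphs shows that, unless $\Po=\NP$, the algorithms of~\cite{BDRS} do not extend to split or chordal graphs. Among the classes of $H$-free graphs, the tractable ones are then exactly those with $H$ an induced subgraph of $P_4$.

Two questions remain. First, our reductions need vertices of linear degree, whereas graphs of maximum degree three are covered by Theorem~\ref{thm:known}. Is \CS{2} $\NP$-complete on graphs of maximum degree $\Delta$ for some constant $\Delta$? Second, for $k\ge3$, Theorem~\ref{thm:k} gives hardness on $H$-free graphs whenever $H$ contains a cycle. Does the full dichotomy of Theorem~\ref{thm:dichotomy} hold for every fixed $k$?

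\end{document}
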